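\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pu}{P^{\uparrow}}
\newcommand{\Pd}{P^{\downarrow}}
\newcommand{\Wh}{\widehat{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Waiting for Unruh at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does an accelerated detector that operates for a finite time still record the Unruh temperature at large energy gap $E$ when its coupling is not infinitesimal? Fewster, Ju\'arez-Aubry and Louko showed that at first order in the coupling a waiting time growing faster than linearly in $E$ suffices. We treat the exact transition probabilities of a two-level detector that is coupled linearly to a free field and switched smoothly, with compact support. For a detector of fixed size in a quasi-free Kubo-Martin-Schwinger state, we show under mild conditions that detailed balance holds with vanishing relative error as $E\to\infty$, at every coupling strength, after a waiting time polylogarithmic in $E$. We then let the size $\ell$ of a uniformly accelerated detector shrink as $E$ grows. At small coupling $c$ the relative error in the recorded temperature is asymptotically at most of order $c^2\ln(2+1/(\ell E))$, and it tends to zero when $\ell E$ and $c$ are held fixed, although first order perturbation theory then breaks down. The pointlike first order theorem follows as a limiting case, with a shorter waiting time.
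\end{abstract}

\section{Introduction}

A two-level system carried through the Minkowski vacuum with uniform proper acceleration $a$ responds as if immersed in a heat bath of inverse temperature $\beta=2\pi/a$ \cite{Unruh,DeWitt}. The operational signature is detailed balance: at energy gap $E$, the excitation probability $\Pu$ and the de-excitation probability $\Pd$ should make
\begin{equation}
\Delta\doteq\ln(\Pd/\Pu)-\beta E
\label{Delta}
\end{equation}
vanish. In an experiment of finite duration the switching causes transitions of its own, and at large $E$ these compete with an exponentially small thermal signal.

Fewster, Ju\'arez-Aubry and Louko \cite{FJL} asked how the duration must grow with $E$ for the signal to prevail. They considered a pointlike detector coupled to a massless field in four dimensions, to first order in the coupling. They called the response \emph{asymptotically thermal} if $\Delta/E$ falls off as a power of $E$. Their main result \cite[Theorem 5.2]{FJL} is that the adiabatically scaled switching $\chi(\tau/\lambda)$ achieves this with
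\begin{equation}
\lambda\propto E^{1+p},\qquad p>q^{-1}-1,
\label{old}
\end{equation}
provided $\widehat\chi$ decays like $\exp(-A|\omega|^q)$ with $0<q<1$. They also showed that stretching only a central plateau is not enough.

Subsequent work on waiting times has treated general detector models \cite{Perche}, transients \cite{Stargen}, Markovian evolution \cite{JAM} and the small gap regime of circular motion \cite{Parry1,Parry2}, all at weak coupling and to leading order. Results beyond perturbation theory address other limits. Return to equilibrium is known at fixed gap, small coupling and infinite time \cite{DBM,DRK}. The harmonic oscillator detector can be solved exactly \cite{LinHu}. Adiabatic theorems exist for two-level systems with energy-conserving coupling and for the Wigner-Weisskopf model \cite{JMS,JM}. We know of no result that controls \eqref{Delta} at large gap for a switched two-level detector beyond first order.

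The purpose of this paper is to supply such control. The difficulty is that the first order excitation amplitude is of size $c\,\ee^{-\beta E/2}$, where $c$ is the coupling constant, while direct estimates of the higher orders have no exponential factor. These estimates justify the first order result only when $c$ is exponentially small in $E$. As the pointlike model is ultraviolet divergent at higher orders \cite{HMK}, we give the detector a size $\ell$ and keep track of the dependence on $\ell$.

Our results are expressed through a time $\lambda_*(E)$ that is fixed by the decay of $\widehat\chi$. It is proportional to $E^{1/q-1}$ for the profiles in \eqref{old}, and of order $(\ln E)^{1+\epsilon}$ for suitable other profiles. For polynomially bounded $\lambda\ge\lambda_*$ we prove the following.
\begin{enumerate}
\item[(a)] For a fixed detector in a quasi-free Kubo-Martin-Schwinger (KMS) state, under mild spectral conditions and at \emph{every} coupling,
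$\Delta=O(E^{-1}+\lambda_*\lambda^{-1}\ln E)$ (Theorem \ref{thm:fixed}).
\item[(b)] For an accelerated detector whose size may shrink like any power of $E$, we have $\Delta=O(\varepsilon E+\lambda_*\lambda^{-1}\ln E)$ whenever $\varepsilon=c^2\ln(2+1/(\ell E))$ is small (Theorem \ref{thm:small}). Letting $c\to0$ recovers the main result of \cite{FJL}, with $E^{1+p}$ replaced by $E^p$ (Corollary \ref{cor:first}).
\item[(c)] If the size is any fixed fraction of the resonant wavelength and $c$ is small but fixed, then $\Delta/E\to0$ (Theorem \ref{thm:strong}). Here the first order formula for $\Pd$ diverges like $c^2\lambda E$.
\end{enumerate}

Several ingredients are familiar. The relation between $\Pu$ and $\Pd$ that we start from is a form of the quantum fluctuation theorem \cite{Kurchan,Tasaki}. Work and heat statistics of fields are studied in \cite{Ortega,Basso}, and the link between their tails and the regularity of the perturbation in \cite{BPR}. Complex time shifts are the classical route to exponentially small transitions \cite{DP}, and we also use the pull-through formula \cite{Frohlich}. The relaxation argument behind (c) perturbs about a weak coupling generator, in the spirit of \cite{Davies,DRK}. The main new tools are a growth estimate for the evolution with complex coupling (Lemma \ref{lem:growth}) and a lower bound on $\Pd$ that needs no smallness of $c$ (Lemma \ref{lem:lower}).

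Section \ref{sec:prelim} introduces the switching profiles and Section \ref{sec:model} the exact dynamics. General KMS states are treated in Section \ref{sec:kms} and the Unruh effect in Section \ref{sec:unruh}. Section \ref{sec:disc} concludes. Two auxiliary results are proved in the appendices.

\section{Conventions and analytical preliminaries}\label{sec:prelim}

Planck's constant $\hbar$ and the speed of light are set to unity. A unit of time is fixed, so that $\ln E$ and $E^N$ make sense. We write $\widehat f(\omega)=\int f(s)\ee^{-\ii\omega s}ds$, and $\|\cdot\|_p$ is the $L^p(\R)$ norm. The letter $C$ denotes positive constants that may depend on $\beta$, on the profile and its gauge, and on an integer $N\ge1$ that appears in polynomial bounds. Unless stated otherwise, they depend on nothing else. The same holds for the threshold implied by ``large $E$''.

\begin{defn}
A \emph{gauge} is a continuous strictly increasing function $\Theta:[0,\infty)\to[0,\infty)$ such that $\Theta(\omega)/\omega$ decreases to zero and $\Theta(\omega)/\ln\omega\to\infty$. A \emph{profile} with gauge $\Theta$ is a nonzero, real, even $\chi\in C_0^\infty(\R)$ with $|\widehat\chi(\omega)|\le C\ee^{-\Theta(|\omega|)}$. We set
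\begin{equation}
\lambda_*(E)\doteq E^{-1}\,\Theta^{-1}(4\beta E).
\end{equation}
\end{defn}

Note that $\lambda_*\to\infty$ as $E\to\infty$. By Ingham's theorem \cite{Ingham}, profiles exist precisely when $\int_1^\infty\Theta(\omega)\omega^{-2}d\omega<\infty$. (Evenness can be arranged by taking an autocorrelation.) The two examples to keep in mind are
\begin{align}
\Theta&=A\omega^q, & \lambda_*&\propto E^{1/q-1},\label{ex1}\\
\Theta&=\omega\big/\ln^{1+\epsilon}(\ee^{2+\epsilon}+\omega), & \lambda_*&\sim4\beta(\ln E)^{1+\epsilon},\label{ex2}
\end{align}
with $0<q<1$ and $\epsilon>0$. The decay condition of \cite{FJL} implies that of \eqref{ex1} after a decrease of $A$.

A profile cannot be analytic, but it is exponentially close to an analytic function.

\begin{lem}\label{lem:split}
For large $E$ we can write $\chi=\chi_<+\chi_>$, where $\chi_<$ is real and even, $\widehat{\chi_<}\in C_0^\infty(\R)$ and $\|\chi_>\|_1\le C\ee^{-\beta E}$. For $|y|\le\beta/(2\lambda_*)$, the function $\chi_<(\cdot+\ii y)$ and its first two derivatives have $L^1$ and $L^\infty$ norms at most $C$.
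\end{lem}

\begin{proof}
Since $\widehat\chi''$ is bounded, Taylor's formula with a step of length $\ee^{-\Theta(|\omega|)/2}$, directed away from the origin, gives $|\widehat\chi|+|\widehat\chi'|\le C\ee^{-\Theta/2}$. Let $\omega_E=E\lambda_*$, so that $\Theta(\omega_E)=4\beta E$. Put $\widehat{\chi_<}(\omega)=\zeta(\omega/\omega_E)\widehat\chi(\omega)$, where $\zeta$ is smooth, real, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $|\omega|\le2\omega_E$,
\[
\Theta(|\omega|)\ge|\omega|\,\Theta(2\omega_E)/(2\omega_E)\ge2\beta|\omega|/\lambda_*\ge4|y\omega| .
\]
For $j\le2$, the function $\omega^j\ee^{-y\omega}\widehat{\chi_<}$ and its derivative are hence bounded by $C(1+\omega^2)\ee^{-\Theta/4}$. The last claim now follows from $\|f\|_\infty\le\|\widehat f\|_1$ and $\|f\|_1\le C(\|\widehat f\|_2+\|\widehat f'\|_2)$. The latter inequality also gives $\|\chi_>\|_1^2\le C\int_{\omega_E}^\infty\ee^{-\Theta}\le C\ee^{-\Theta(\omega_E)/2}$.
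\end{proof}

For $0\le\sigma\le\sigma_*\doteq\beta\lambda/(2\lambda_*)$ we define the complex couplings
\begin{equation}
g_\pm(t)\doteq c\,\chi_<\bigl((t\pm\ii\sigma)/\lambda\bigr).
\end{equation}
As $\chi_<$ is real on $\R$, the lemma shows that $g=g_\pm$ obeys
\begin{equation}
\|g\|_\infty+\lambda\|g'\|_\infty+\lambda^{-1}\|g\|_1\le Cc,\qquad
\|\im g\|_1+\lambda\|\im g\|_\infty\le Cc\sigma .
\label{gbounds}
\end{equation}

\section{The field-detector model beyond first order}\label{sec:model}

In this section we define the exact transition probabilities and derive the identities on which the later estimates rest.

The detector has states $|0\rangle,|1\rangle$ and Hamiltonian $H_D=E|1\rangle\langle1|$. We write $A(t)=\ee^{\ii H_Dt}A\ee^{-\ii H_Dt}$ and use the Hermitian unitaries
\[
X=|1\rangle\langle0|+|0\rangle\langle1|,\qquad Y=\ii|1\rangle\langle0|-\ii|0\rangle\langle1|,\qquad Z=\ii XY ,
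\]
for which $\ii[H_D,X]=EY$ and $\ii[H_D,Y]=-EX$.

The detector couples to a linear field observable $\Phi(t)$, where $t$ is its proper time. The state of the field is stationary and quasi-free, with zero one-point function. \emph{We assume throughout that $W(t-u)\doteq\langle\Phi(t)\Phi(u)\rangle$ is continuous and integrable.} Then $\Wh$ is continuous, non-negative and integrable. Since $W$ fixes all correlation functions, we may work in the Fock space over $L^2(\R,d\omega)$, with vacuum $\Omega$, and take
\[
\Phi(t)=a(h_t)+a^*(h_t),\qquad h_t(\omega)=\ee^{\ii\omega t}\bigl(\Wh(-\omega)/2\pi\bigr)^{1/2},
\]
so that $\langle h_t,h_u\rangle=W(t-u)$. Time translations of the field are generated by the second quantisation $L$ of $\omega$.

In the interaction picture the evolution equation is
\begin{equation}
\ii\dot\Psi=g(t)X(t)\Phi(t)\Psi .
\label{schr}
\end{equation}
We allow $g$ to be complex, bounded, integrable and piecewise continuous. On a vector with $k$ quanta, the $n$th term of the Dyson series has norm at most
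\begin{equation}
\bigl(2W(0)^{1/2}\|g\|_1\bigr)^n\bigl((n+k)!/k!\bigr)^{1/2}/n!
\label{dyson}
\end{equation}
times the norm of the vector. The series therefore converges on the vectors whose $k$-quantum components decay faster than exponentially, and it preserves this domain. Let $S[g]$ be the propagator from $-\infty$ to $\infty$, which is unitary for real $g$, and let $\Psi_j=|j\rangle\otimes\Omega$. The exact probabilities are
\begin{equation}
\Pu=\bigl\|\langle1|S[g]\Psi_0\bigr\|^2,\qquad \Pd=\bigl\|\langle0|S[g]\Psi_1\bigr\|^2 .
\end{equation}
The physical coupling is $g(t)=c\chi(t/\lambda)$ with $c>0$, and $\Delta$ always refers to this choice.

To obtain a closed set of estimates we consider evolutions that are interrupted by kicks. A \emph{history} $w$ is a list of $|w|<\infty$ \emph{kicks} $(s_j,A_j)$, with nondecreasing times $s_j$ and unitary $2\times2$ matrices $A_j$. We write $w+v$ for two histories merged in time order. Let $\Psi_w(t)$ solve \eqref{schr}, starting from $\Psi_1$ at $t=-\infty$, except that it is multiplied by $A_j(s_j)$ at time $s_j$. The bound \eqref{dyson} is unaffected by the kicks, so $\|\Psi_w(t)\|$ is bounded uniformly in $w$ and $t$. We define
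\begin{gather*}
F_t(w',w)=\langle\Psi_{w'}(t),\Psi_w(t)\rangle,\qquad
V_w(t)=\langle\Psi_w(t),X(t)\Phi(t)\Psi_w(t)\rangle,\\
\Lambda_w(t)^2=\sup_v\,2^{-|v|}\|\Psi_{w+v}(t)\|^2 ,
\end{gather*}
so that
\begin{equation}
|F_t(w+v',w+v)|\le2^{(|v|+|v'|)/2}\Lambda_w(t)^2 .
\label{Fbound}
\end{equation}
We extend $F_t$ to arbitrary matrices by linearity in $w$ and antilinearity in $w'$. Every matrix of norm at most one is an average of two unitaries, so \eqref{Fbound} holds also when $v$ and $v'$ contain such matrices.

\begin{lem}\label{lem:id}
(i) For $f\in L^2(\R)$,
\begin{equation}
a(f)\Psi_w(t)=-\ii\int_{-\infty}^t du\,g(u)\langle f,h_u\rangle\Psi_{w+(u,X)}(t).
\label{pull}
\end{equation}
(ii) Between kicks, $\partial_t\|\Psi_w\|^2=2(\im g)V_w$, and
\begin{equation}
V_w(t)=2\im\int_{-\infty}^t du\,g(u)W(t-u)\,F_t\bigl(w+(t,X),w+(u,X)\bigr).
\label{V}
\end{equation}
In particular $|V_w|\le2\|g\|_\infty\|W\|_1\Lambda_w^2$.

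\noindent(iii) If $u<t$ is not a kick time of $w$, then, with $B=[X,A]$,
\begin{align}
\partial_uF_t\bigl(w',w+(u,A)\bigr)&=F_t\bigl(w',w+(u,\ii[H_D,A])\bigr)\notag\\
&\quad+g(u)\int_{-\infty}^t du'\,\Bigl\{g(u')W(|u-u'|)\,F_t\bigl(w',w+(u,B)+(u',X)\bigr)\notag\\
&\qquad\qquad-\overline{g(u')}\,W(u'-u)\,F_t\bigl(w'+(u',X),w+(u,B)\bigr)\Bigr\}.
\label{slide}
\end{align}
(iv) For real couplings $g,\tilde g$, any history and either initial detector state, the two final vectors differ in norm by at most
\begin{equation}
\bigl(W(0)^{1/2}+2\|g\|_\infty\|W\|_1\bigr)\|g-\tilde g\|_1 .
\label{lip}
\end{equation}
\end{lem}

\begin{proof}
For (i), commute $a(f)$ through the Dyson series, using $[a(f),\Phi(u)]=\langle f,h_u\rangle$ and $a(f)\Omega=0$. For (ii), insert (i) in $V_w=2\re\langle X(t)\Psi_w,a(h_t)\Psi_w\rangle$.

For (iii), differentiation replaces the kick by $\ii[H_D,A](u)+\ii g(u)B(u)\Phi(u)$. Commuting $a(h_u)$ to the right gives the part $u'<u$ of the first term in braces. Commuting $a^*(h_u)$ to the left gives the part $u'>u$, together with a term in which $a(h_u)$ acts on $\Psi_{w'}(t)$. By (i), this is the second term in braces.

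For (iv), use Duhamel's formula, unitarity, and $\|\Phi(t)\psi\|\le W(0)^{1/2}\|\psi\|+2\|a(h_t)\psi\|$. The last norm is estimated by (i).
\end{proof}

\section{Stationary detector in a KMS state}\label{sec:kms}

In this section we assume the KMS condition, in the form
\begin{equation}
\Wh(-\omega)=\ee^{\beta\omega}\,\Wh(\omega).
\label{kms}
\end{equation}
We first reduce detailed balance to a norm bound for the complex couplings $g_\pm$. We then prove this bound for a fixed detector, and finally show that the waiting time cannot be shortened much further.

\subsection{An exact relation between excitation and de-excitation}

\begin{prop}\label{prop:crooks}
Let $g$ be real and even, with $\widehat g\in C_0^\infty(\R)$. Put $\psi=\langle0|S[g]\Psi_1$ and $M(s)=\|\ee^{s(L-E)}\psi\|^2$. Then
\[
\Pd=M(0),\qquad \Pu=\ee^{-\beta E}M(-\beta/2),\qquad M(s)=\bigl\|\langle0|S[g(\cdot+\ii s)]\Psi_1\bigr\|^2 .
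\]
\end{prop}

\begin{proof}
For a polynomial $Q$ in the fields, \eqref{kms} and Wick's theorem give the standard identity $\|Q\Omega\|=\|\ee^{-\beta L/2}Q^*\Omega\|$. It extends to $Q=\langle1|S[g]|0\rangle$, because the Dyson series for $Q\Omega$ and $Q^*\Omega$ converge and $\ee^{-\beta L/2}$ is closed.

Complex conjugation $J$ of all wave functions fixes $\Omega$ and $L$, and it maps $X(t)\Phi(t)$ to $X(-t)\Phi(-t)$. Since $g$ is real and even, $JS[g]J=S[g]^*$. Hence $Q^*\Omega=J\psi$ and $\Pu=\|\ee^{-\beta L/2}\psi\|^2$.

Finally, time translation covariance gives $\ee^{\ii z(L+H_D-E)}S[g]\Psi_1=S[g(\cdot-z)]\Psi_1$ for real $z$. The right-hand side is entire in $z$ by \eqref{dyson}, so the identity holds for all complex $z$. Set $z=-\ii s$ and project on $|0\rangle$.
\end{proof}

Thus $\ee^{\beta E}\Pu/\Pd$ is an exponential moment of the work done by the switching, conditioned on de-excitation. To control a conditional moment we need to know that the conditioning event is not too rare. We allow $c$, $\lambda$ and $W$ to depend on $E$, subject to
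\begin{equation}
\begin{gathered}
\lambda_*\le\lambda\le E^N,\qquad 0<c\le E^N,\qquad W(0)+\|W\|_1\le E^N,\\
\Wh(-\omega)\ge E^{-N}\quad\text{for }E/2\le\omega\le3E/2 .
\end{gathered}
\tag{H}\label{H}
\end{equation}

\begin{lem}\label{lem:lower}
Under \eqref{H}, the coupling $c\chi(t/\lambda)$ gives $\Pd\ge c^2E^{-10N-4}$ for large $E$.
\end{lem}

The proof is in Appendix \ref{app:lower}.

\begin{prop}\label{prop:reduce}
Assume \eqref{H}, and let $E$ be large. Suppose that for some $\sigma\in[\beta/2,\sigma_*]$ and $B\in[0,E]$ we have $\|S[g_\pm]\Psi_1\|^2\le\ee^{\sigma B}$ for both signs. Then
\[
|\Delta|\le\tfrac12\beta B+C\sigma^{-1}\ln E .
\]
\end{prop}

\begin{proof}
Let $M$ be the function of Proposition \ref{prop:crooks} for the coupling $c\chi_<(t/\lambda)$. By \eqref{lip} and Lemma \ref{lem:split}, replacing $\chi$ by $\chi_<$ changes the square root of either probability by at most $CcE^{3N}\ee^{-\beta E}$. Lemma \ref{lem:lower} therefore gives $M(0)=\Pd\bigl(1+O(\ee^{-\beta E/2})\bigr)$.

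Next, $M(\pm\sigma)\le c^2E^{4N}\ee^{\sigma B}$. For $c\ge E^{-2N}$ this follows from the hypothesis. For smaller $c$ it follows from \eqref{dyson} and \eqref{gbounds}, since the zeroth order term does not contribute to $M$.

The function $\ln M$ is convex, being the logarithm of a Laplace transform of a positive measure. Its slope on $[-\beta/2,0]$ lies between its slopes on $[-\sigma,0]$ and $[0,\sigma]$. Hence
\[
\left|\ln\frac{M(-\beta/2)}{M(0)}\right|\le\frac{\beta}{2\sigma}\max_\pm\ln\frac{M(\pm\sigma)}{M(0)}\le\frac{\beta B}{2}+\frac{C\ln E}{\sigma}.
\]
In particular $\ee^{-\beta E}M(-\beta/2)\ge c^2E^{-C}\ee^{-3\beta E/2}$. Restoring $\chi_>$ then gives $\Pu=\ee^{-\beta E}M(-\beta/2)\bigl(1+O(\ee^{-\beta E/5})\bigr)$. The exponentially small errors are absorbed in $C\sigma^{-1}\ln E$, because $\sigma$ is polynomially bounded.
\end{proof}

\begin{rem}
Evenness of $\chi$ is used only in Proposition \ref{prop:crooks}. Without it, all our bounds hold with $\Pd$ computed for the mirror image $\chi(-t/\lambda)$. At first order the mirror image gives the same probability. At fixed $c$, Lemma \ref{lem:lower} and $\Pd\le1$ show that it changes $\Delta$ by at most $O(\ln E)$.
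\end{rem}

\subsection{Growth of the norm at complex coupling}

The field is unbounded, so the operator norm of $S[g_\pm]$ is of no use. Formula \eqref{V} trades the field for additional kicks, and the next lemma closes the resulting hierarchy.

\begin{lem}\label{lem:growth}
Let $\nu$ be a bounded measurable real function, $b_0\ge0$ a constant, and $b\ge0$ an integrable function on $(0,\infty)$ with $\|\im g\|_\infty\|b\|_1\le1/6$. Suppose that for every history $w$, and every $t$ other than its kick times $s_j$,
\begin{equation}
\bigl|V_w(t)-\nu(t)\|\Psi_w(t)\|^2\bigr|\le\Bigl(b_0+\sum_{s_j<t}b(t-s_j)\Bigr)\Lambda_w(t)^2 .
\label{hyp}
\end{equation}
Then
\[
\ln\|S[g]\Psi_1\|^2\le2\int\nu\,\im g\,dt+2b_0\|\im g\|_1 .
\]
\end{lem}

\begin{proof}
Assign to each history the penalty
\[
p_w(t)=4\sum_{s_j<t}\int_{s_j}^t|\im g(u)|\,b(u-s_j)\,du .
\]
Each kick contributes at most $2/3<\ln2$. Put
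\[
y_w(t)=\|\Psi_w(t)\|^2\exp\Bigl(-p_w(t)-2\int_{-\infty}^t\nu\im g\Bigr),\qquad m(t)=\sup_wy_w(t).
\]
The $y_w$ are continuous, since kicks are unitary, and they are uniformly bounded. Hence $m$ is bounded and lower semicontinuous.

Since $p_{w+v}\le p_w+|v|\ln2$, we have $\Lambda_w^2\exp(-p_w-2\int^t\nu\im g)\le m$. Lemma \ref{lem:id}(ii) and \eqref{hyp} then give, almost everywhere,
\[
\dot y_w\le\dot p_w\bigl(\tfrac12m-y_w\bigr)+\dot z,\qquad z(t)\doteq1+2b_0\int_{-\infty}^t|\im g|\,m .
\]
Let $D=\sup_t\max(m-z,0)<\infty$. As $z>0$ and $\dot p_w\ge0$,
\[
\partial_t(y_w-z)\le\dot p_w\bigl(\tfrac12D-(y_w-z)\bigr).
\]
Since $y_w-z\to0$ as $t\to-\infty$, it follows that $y_w-z\le D/2$ for all $w$ and $t$. Hence $D\le D/2$, and so $m\le z$. Gr\"onwall's inequality now gives $m\le\exp(2b_0\|\im g\|_1)$. The claim is the case of the empty history.
\end{proof}

\subsection{Detailed balance at arbitrary coupling}

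\begin{thm}\label{thm:fixed}
Let $W$ be independent of $E$, satisfy \eqref{kms}, and be absolutely continuous with $W'\in L^1$. Suppose that $\Wh(-\omega)\ge\omega^{-N}$ for all sufficiently large $\omega$. Then for every $c>0$ there are constants $C$ and $E_0$, depending also on $c$ and $W$, such that
\begin{equation}
\left|\ln\frac{\Pd}{\Pu}-\beta E\right|\le C\left(\frac1E+\frac{\lambda_*(E)\ln E}{\lambda}\right)
\end{equation}
whenever $E\ge E_0$ and $\lambda_*(E)\le\lambda\le E^N$.
\end{thm}

\begin{proof}
Condition \eqref{H} holds with $N+1$ in place of $N$. Take $\sigma=\sigma_*$ and $g=g_\pm$. Fix $w$ and $t$, and write
\begin{equation}
K_A(u)=F_t\bigl(w+(t,X),w+(u,A)\bigr).
\label{KA}
\end{equation}
By \eqref{Fbound}, $|K_Y|\le2\Lambda_w(t)^2$. Between the kicks of $w$, \eqref{slide} gives
\[
K_X=-E^{-1}K_Y'+O\bigl(E^{-1}\Lambda_w(t)^2\bigr).
\]
Insert this in \eqref{V} and integrate by parts on each interval between kicks. The function $u\mapsto g(u)W(t-u)$ is bounded and has integrable derivative, uniformly in $E$ and $t$. Collecting the boundary terms at $u=t$ and $u=s_j$, we find
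\[
|V_w(t)|\le\frac CE\Bigl(1+\sum_{s_j<t}|W(t-s_j)|\Bigr)\Lambda_w(t)^2 .
\]
For large $E$, Lemma \ref{lem:growth} applies with $\nu=0$, $b_0=C/E$ and $b=C|W|/E$. With \eqref{gbounds} it gives $\ln\|S[g_\pm]\Psi_1\|^2\le C\sigma/E$. Now use Proposition \ref{prop:reduce} with $B=C/E$.
\end{proof}

For the gauge \eqref{ex1}, the choice $\lambda=E^p$ with any $p>q^{-1}-1$ makes $\Delta$ itself fall off as a power of $E$. For the gauge \eqref{ex2}, a waiting time of order $(\ln E)^{1+\epsilon}$ gives $\Delta=O(\ln E)$, and hence asymptotic thermality. A waiting time $(\ln E)^{2+2\epsilon}$ gives $\ee^{\beta E}\Pu/\Pd\to1$.

\subsection{A lower bound on the waiting time}

The switching of Theorem \ref{thm:fixed}, chosen for the gap $E$, also gives Boltzmann suppression at every smaller gap $E'$. Indeed, the last bound in Lemma \ref{lem:id}(ii) holds at any gap. Lemma \ref{lem:growth} with $\nu=b=0$ and $\sigma=\beta/2$, Proposition \ref{prop:crooks} and \eqref{lip} then give $\Pu(E')\le K\ee^{-\beta E'}$ for $0\le E'\le E$, with $K$ independent of $E$. No coupling strength allows this in less than logarithmic time.

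\begin{prop}\label{prop:nec}
Let $g$ be real and supported in an interval of length $T$, with $\Pu(0)>0$. Suppose that $\Pu(E')\le K\ee^{-\beta E'}$ for $0<E_0\le E'\le E$, where $K\ge1$. Then
\[
T\ge\frac\beta\pi\arcosh\frac E{E_0}-\frac1{E_0}\ln\frac K{\Pu(0)} .
\]
\end{prop}

\begin{proof}
Evolve $\Psi_0$ across the interval with the generator $\frac12zZ+g(t)X\Phi(t)$, and let $f(z)$ be the $|1\rangle$ component of the result. As $Z$ is a bounded perturbation of a unitary evolution, $f$ is entire and $\|f(z)\|\le\ee^{T|\im z|/2}$. For real $z$ we have $\|f(z)\|^2=\Pu(z)$.

Slit the plane along the real rays $|x|\ge E_0$. On the slit plane $\re(E_0^2-z^2)^{1/2}\ge|\im z|$, so
\[
\ln\|f(z)\|-\tfrac12T\re(E_0^2-z^2)^{1/2}
\]
is subharmonic and bounded above. The harmonic measure at $z=0$ has density $E_0/\bigl(\pi|x|\sqrt{x^2-E_0^2}\bigr)$ on the slits. Using the hypothesis on $[E_0,E]$ and $\Pu\le1$ elsewhere, we obtain
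\[
\ln\Pu(0)-TE_0\le\ln K-\pi^{-1}\beta E_0\arcosh(E/E_0).\qedhere
\]
\end{proof}

At zero gap, $S[g]$ equals $\exp(-\ii X\int g\Phi)$ up to a phase. Hence $\Pu(0)=\frac12\bigl[1-\exp\bigl(-\pi^{-1}\int|\widehat g|^2\Wh\bigr)\bigr]$. Under adiabatic scaling this tends to $1/2$ whenever $\Wh(0)>0$, and the proposition gives $T\ge(\beta/\pi)\ln E-O(1)$.

\section{Unruh effect}\label{sec:unruh}

We now turn to a massless scalar field $\phi$ in the four-dimensional Minkowski vacuum. After describing a detector of finite size, we study the limit in which its size shrinks as the gap grows.

\subsection{A rigid detector of size $\ell$}

On a worldline of proper acceleration $a=2\pi/\beta$, the two-point function is \cite{Takagi}
\[
W_0(s)=-\frac{a^2}{16\pi^2\sinh^2\bigl(a(s-\ii0)/2\bigr)},\qquad
\Wh_0(\omega)=\frac{\omega}{2\pi(\ee^{\beta\omega}-1)} .
\]
In Rindler coordinates the metric is $-a^2\xi^2dt^2+d\xi^2+dy^2+dz^2$, and the worldline is at $\xi=1/a$, $y=z=0$. The optical metric $(d\xi^2+dy^2+dz^2)/(a\xi)^2$ is that of hyperbolic space. Let $r$ be the optical distance from the worldline. We define $\Phi(t)$ by integrating $a\xi\phi$ at Rindler time $t$, with the optical volume element, against
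\[
\rho(r)=-\frac{a\,k_\ell'(r)}{2\pi\sinh(ar)},\qquad k_\ell(s)=\frac3{2\ell}\max(1-|s|/\ell,0)^2 .
\]
This profile is non-negative and supported in $r\le\ell$.

The field $a\xi\phi$ obeys the conformally coupled wave equation of the optical geometry. Its spherical mean, multiplied by $a^{-1}\sinh(ar)$, therefore solves the wave equation in $(t,r)$. This product equals $\frac12\int_{-r}^r\phi(t+s)\,ds$, with $\phi$ evaluated on the worldline. Consequently $\Phi=k_\ell*\phi$, and the correlation function $W_\ell$ of $\Phi$ is given by
\begin{equation}
\Wh_\ell(\omega)=\kappa(\ell\omega)^2\,\Wh_0(\omega),\qquad\kappa(x)=6(x-\sin x)/x^3 .
\label{Well}
\end{equation}
The same function describes a static detector in a Minkowski heat bath.

The function $\kappa$ is positive and comparable to $(1+x^2)^{-1}$. Hence $W_\ell\in C^1$, and $W_\ell(0)\le C\ell^{-2}$ for $\ell\le\beta$. For $|s|\ge4\ell$, $W_\ell(s)$ is an average of $W_0$ over $[s-2\ell,s+2\ell]$. It follows that $W_\ell'\in L^1$ and
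\begin{equation}
|W_\ell(s)|\le C/(s^2+\ell^2)\qquad(0<\ell\le\beta).
\label{Wdecay}
\end{equation}
\emph{Theorem \ref{thm:fixed} thus applies to the Unruh effect for every fixed $\ell\le\beta$ and every $c$.} If instead $\ell$ varies in the range $E^{-N}\le\ell\le\beta$, then the conditions on $W$ in \eqref{H} hold after an increase of $N$.

\subsection{Waiting for Unruh with a nearly pointlike detector}

\begin{thm}\label{thm:small}
There is a constant $\varepsilon_0>0$ such that the following holds for large $E$. If $E^{-N}\le\ell\le\beta$, $\lambda_*\le\lambda\le E^N$ and
\[
0<\varepsilon\doteq c^2\ln\bigl(2+1/(\ell E)\bigr)\le\varepsilon_0,
\]
then
\begin{equation}
|\Delta|\le C\left(\varepsilon E+\frac{\lambda_*(E)\ln E}{\lambda}\right).
\end{equation}
\end{thm}

\begin{proof}
Take $\sigma=\sigma_*$ and $g=g_\pm$, and use the notation \eqref{KA}. We have $K_X(t)=\|\Psi_w(t)\|^2$. Since $[X,X]=0$, \eqref{slide} reduces to $K_X'=EK_Y$ between kicks. Hence
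\[
\bigl|g(u)K_X(u)-g(t)\|\Psi_w(t)\|^2\bigr|\le Cc\,\Lambda_w(t)^2\min\bigl(1,E(t-u)\bigr)
\]
if there is no kick in $[u,t]$, and in any case the left-hand side is at most $Cc\Lambda_w(t)^2$. By \eqref{V}, condition \eqref{hyp} holds with
\[
\nu(t)=2\im\bigl(g(t)I\bigr),\qquad I=\int_0^\infty W_\ell,\qquad
b_0=Cc\int_0^\infty|W_\ell(s)|\min(1,Es)\,ds ,
\]
and with $b(s)=Cc\int_s^{1/E}|W_\ell|$ for $s<1/E$ and $b(s)=0$ otherwise. From \eqref{Wdecay}, both $b_0/E$ and $\|b\|_1$ are at most $C\varepsilon/c$. In particular $\|\im g\|_\infty\|b\|_1\le C\varepsilon\sigma/\lambda\le1/6$ for large $E$.

The self-energy $\im I$ is of order $1/\ell$, but it drops out. By a contour shift $\int g^2$ is real, which means that $\int\re g\,\im g=0$. As $\re I=\Wh_0(0)/2$, we obtain
\[
2\int\nu\im g=2\Wh_0(0)\|\im g\|_2^2\le Cc^2\sigma .
\]
Lemma \ref{lem:growth} now gives $\ln\|S[g_\pm]\Psi_1\|^2\le C\varepsilon E\sigma$. If $\varepsilon_0$ is small enough, Proposition \ref{prop:reduce} applies with $B=C\varepsilon E\le E$.
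\end{proof}

For example, take $c=E^{-\delta}$ with $0<\delta<1/2$, and let $\ell\le1/E$ be any inverse power of $E$. The exact response is then asymptotically thermal, while the first order value of $\Pd$ is of order $\lambda E^{1-2\delta}\gg1$.

The theorem also contains the pointlike first order result. Let
\[
\mathcal F_\ell(E)=\frac\lambda{2\pi}\int|\widehat\chi(\omega)|^2\,\Wh_\ell(E+\omega/\lambda)\,d\omega
\]
be the response function, so that $\mathcal F_0$ is the one studied in \cite{FJL}.

\begin{cor}\label{cor:first}
For large $E$ and $\lambda_*\le\lambda\le E^N$,
\[
\left|\ln\frac{\mathcal F_0(-E)}{\mathcal F_0(E)}-\beta E\right|\le C\left(\frac1{E^2}+\frac{\lambda_*(E)\ln E}\lambda\right).
\]
In particular, Theorem 5.2 of \cite{FJL} holds with $E^p$ in place of $E^{1+p}$.
\end{cor}

\begin{proof}
Take $\ell=E^{-2}$ and let $c\to0$ in Theorem \ref{thm:small}. Since $c^{-2}\Pu\to\mathcal F_\ell(E)$ and $c^{-2}\Pd\to\mathcal F_\ell(-E)$, this gives the bound for $\mathcal F_\ell$.

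For $|\omega|\le E\lambda_*$ we have $|\pm E+\omega/\lambda|\le2E$, so the factor $\kappa^2$ in \eqref{Well} is $1+O(E^{-2})$. The remaining frequencies contribute at most $C\lambda E\ee^{-4\beta E}$ to each of $\mathcal F_\ell(\pm E)$ and $\mathcal F_0(\pm E)$. On the other hand, $\mathcal F_0(\pm E)\ge\lambda\|\chi\|_2^2\Wh_0(\pm E)$ by \cite[Lemma B.2]{FJL}. Hence $\mathcal F_\ell(\pm E)/\mathcal F_0(\pm E)=1+O(E^{-2})$. The remark after Proposition \ref{prop:reduce} removes the assumption that $\chi$ is even.
\end{proof}

\subsection{Waiting for Unruh at fixed coupling and fixed $\ell E$}

When $c$ and $\ell E$ are both fixed, Theorem \ref{thm:small} leaves a relative error of order $c^2$ in the temperature. This is also the order of the relative level shift and line width of the coupled detector, so one might expect the error to persist. In fact it disappears, because the detector relaxes quickly enough to follow the switching.

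\begin{thm}\label{thm:strong}
For every $\eta>0$ there is a $c_0>0$ such that, for $\ell=\eta/E$ and any fixed $c\in(0,c_0]$,
\[
\lim_{E\to\infty}\frac1E\ln\frac{\Pd}{\Pu}=\frac{2\pi}a ,
\]
uniformly for $\lambda_*(E)\le\lambda\le E^N$.
\end{thm}

\begin{proof}
Constants may now depend on $\eta$. Take $\sigma=\beta/2$. By Proposition \ref{prop:reduce}, it suffices to show that $\limsup E^{-1}\ln\|S[g_\pm]\Psi_1\|^2\le0$.

Measure time in units of $1/E$. The gap becomes $1$, the coupling becomes $g(t)=g_\pm(t/E)$, and the correlation function becomes $W(s)=E^{-2}W_{\eta/E}(s/E)$. By \eqref{Well}, $\Wh$ converges in $L^1$ to
\begin{equation}
\Wh_\infty(\omega)=\kappa(\eta\omega)^2\max(-\omega,0)/(2\pi).
\label{Winf}
\end{equation}
Hence $W\to W_\infty$ pointwise. By \eqref{Wdecay}, $|W(s)|\le C/(1+s^2)$, so the convergence also holds in $L^1$.

Let $x(t)=c\chi_<(t/(\lambda E))$. Let $x_0$ and $\mathsf v$ be as in Lemma \ref{lem:relax} of Appendix \ref{app:relax}, and choose $c_0$ so that $|x|\le x_0$ and $|g|\le1$. Given $\delta>0$, let $R$ be as in that lemma. For $u\in[t-R,t]$,
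\[
|g(u)-x(t)|\le C(1+R/E)/\lambda ,
\]
which is below $1/R$ once $E$ is large, as $\lambda\ge\lambda_*\to\infty$.

We use Lemma \ref{lem:relax} when there is no kick in $[t-R,t]$, and the last bound in Lemma \ref{lem:id}(ii) when there is one. This gives \eqref{hyp} with $\nu(t)=\mathsf v(x(t))$, $b_0=\delta$, and $b$ equal to a constant $C$ on $(0,R]$ and zero beyond. Moreover $\|\im g\|_\infty\|b\|_1\le CR/\lambda\to0$ and $\|\im g\|_1\le CE$.

By Lemma \ref{lem:split} and Taylor's formula, $\im g$ differs from $\pm\frac12\beta E\,x'$ by at most $CE/\lambda$ in $L^1$. Since $x$ vanishes at $\pm\infty$, we have $\int\mathsf v(x)\,x'\,dt=0$. Lemma \ref{lem:growth} therefore gives
\[
\ln\|S[g_\pm]\Psi_1\|^2\le CE(\lambda^{-1}+\delta)
\]
for large $E$, and $\delta$ was arbitrary.
\end{proof}

\section{Summary and discussion}\label{sec:disc}

We have shown that finite-time thermality at large energy gap is a property of the exact dynamics of a two-level detector. For a detector of fixed size it holds at every coupling, in any quasi-free KMS state that meets the conditions of Theorem \ref{thm:fixed}. For an accelerated detector that is smaller than the resonant wavelength by any fixed factor, the recorded temperature converges to the Unruh temperature at fixed small coupling. In both cases a single profile, stretched for a time of order $(\ln E)^{1+\epsilon}$, is enough. Proposition \ref{prop:nec} shows that for Boltzmann suppression across a band of gaps the exponent cannot be taken below $1$.

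Some questions remain open. Beyond first order we have not treated a strictly pointlike detector. In the Ohmic spin-boson model the gap is renormalised by a factor $(\ell E)^{O(c^2)}$ \cite{Leggett}, which suggests that the condition on $\varepsilon$ in Theorem \ref{thm:small} cannot be dropped without a time-dependent counterterm. Theorem \ref{thm:strong} uses a compactness argument and gives no rate of convergence. Finally, we have considered only adiabatic scaling, and we have not extended the negative result of \cite{FJL} on plateau scaling to finite coupling.

\appendix

\section{Proof of Lemma \ref{lem:lower}}\label{app:lower}

The idea is to look at the end of the switching, where the coupling is weak. A detector that is still excited at that stage emits a quantum with non-negligible amplitude.

Let $n=4N+1$, and let $x_1$ be the largest point at which $|\chi(x_1)|=E^{-n}$. Then $|\chi|\le E^{-n}$ on $[x_1,\infty)$. Let $Q$ be the Taylor polynomial of $\chi$ at $x_1$ of degree $2n$. For $|x-x_1|\le E^{-1/2}$, both $|\chi-Q|$ and $|\chi'-Q'|$ are at most $CE^{-n}$. Hence $|Q|\le CE^{-n}$ on $[x_1,x_1+E^{-1/2}]$. After rescaling, the equivalence of norms on polynomials of degree $2n$ gives
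\begin{equation}
|\chi(x)|+E^{-1/2}|\chi'(x)|\le CE^{-n}\qquad(|x-x_1|\le E^{-1/2}).
\label{flat}
\end{equation}

Put $t_1=\lambda x_1$. Fix a Schwartz function $\varphi$ with $\int\varphi=1$ and $\widehat\varphi$ supported in $[-\frac12,\frac12]$. The function $\ee^{\ii Et}E\varphi(E(t-t_1))$ has a bounded Fourier transform, supported in $[E/2,3E/2]$. By \eqref{H} there is therefore an $f$ with
\[
\langle f,h_t\rangle=\ee^{\ii Et}E\varphi\bigl(E(t-t_1)\bigr),\qquad\|f\|\le CE^{(N+1)/2}.
\]

Write $\Psi=S[g]\Psi_1=|0\rangle\psi_0+|1\rangle\psi_1$, where $g=c\chi(\cdot/\lambda)$. Then $\|\psi_0\|^2=\Pd$ and $\|\psi_1\|^2=1-\Pd$. From \eqref{pull} and unitarity, $\|a(f)\Psi\|\le Cc$. Hence
\begin{equation}
|\langle\psi_1,a(f)\psi_0\rangle|\le\|a^*(f)\psi_1\|\,\|\psi_0\|\le(\|f\|+Cc)\sqrt{\Pd}\le CE^N\sqrt{\Pd}.
\label{up}
\end{equation}

On the other hand, \eqref{pull} gives
\[
\langle\psi_1,a(f)\psi_0\rangle=-\ii\int dt\,g(t)\langle f,h_t\rangle\,\bigl\langle|0\rangle\psi_1,\Psi_{(t,X)}(\infty)\bigr\rangle .
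\]
The range $|t-t_1|>\lambda E^{-1/2}$ contributes $c$ times a quantity that falls off faster than any power of $E$, because $\lambda\ge1$ and $\varphi$ is a Schwartz function.

In the remaining range, \eqref{flat} and the choice of $x_1$ give $\int_t^\infty|g|\le Cc\lambda E^{-n}$. If $g$ is cut off at time $t$, the kick $(t,X)$ simply multiplies the final vector by $X(t)$. Two applications of \eqref{lip} thus give
\[
\|\Psi_{(t,X)}(\infty)-X(t)\Psi\|\le CE^{4N-n}=C/E .
\]
The inner product in the integrand is hence $\ee^{-\ii Et}\|\psi_1\|^2+O(1/E)$. Also $g(t)=g(t_1)\bigl(1+O(E^{1/2}|t-t_1|)\bigr)$ by \eqref{flat}. Therefore
\[
|\langle\psi_1,a(f)\psi_0\rangle|\ge cE^{-n}\bigl(1-\Pd-CE^{-1/2}\bigr).
\]
Comparing with \eqref{up}, we see that for large $E$ either $\Pd\ge1/2$ or $\sqrt{\Pd}\ge cE^{-n-N-1}$. Since $c\le E^N$, the claim holds in both cases.\qed

\section{Auxiliary result for Theorem \ref{thm:strong}}\label{app:relax}

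In this appendix the gap is $1$, the function $W_\infty$ is given by \eqref{Winf}, and constants may depend on $\eta$. We use only that $W_\infty$ is continuous and of positive type, that $|W_\infty(s)|\le C/(1+s^2)$, and that $\Gamma\doteq\Wh_\infty(1)+\Wh_\infty(-1)>0$.

\begin{lem}\label{lem:relax}
There are a number $x_0\in(0,1/2]$ and a continuous function $\mathsf v:[-x_0,x_0]\to\R$ with the following property. For each $\delta>0$ there is an $R>0$ such that
\[
\bigl|V_w(t)-\mathsf v(x)\|\Psi_w(t)\|^2\bigr|\le\delta\Lambda_w(t)^2
\]
whenever $\|W-W_\infty\|_1\le1/R$, $\|g\|_\infty\le1$, $x\in[-x_0,x_0]$, $|g-x|\le1/R$ on $[t-R,t]$, and $w$ has no kick in $[t-R,t]$.
\end{lem}

\begin{proof}
For real $x$, an \emph{$x$-system} is a function $F(v',v)$ of pairs of histories with kick times in $(-\infty,0]$ that has the following properties.
\begin{enumerate}
\item[(1)] It is Hermitian, linear in each matrix of $v$, continuous in the ordered kick times, and bounded by a multiple of $2^{(|v|+|v'|)/2}$. Identity kicks may be deleted, and consecutive simultaneous kicks may be multiplied together.
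\item[(2)] It satisfies \eqref{slide} with $t=0$, $g\equiv x$ and $W=W_\infty$.
\item[(3)] If the last kick $(u,A)$ of $v$ is no earlier than any kick of $v'$, it may be removed from $v$ and appended to $v'$ as $(u,A^*)$.
\end{enumerate}

\medskip\noindent\emph{Compactness.}
Suppose that $W_n\to W_\infty$ in $L^1$, that $\|g_n\|_\infty\le1$, that $g_n\to x$ locally uniformly on $(-\infty,0]$, and that $w_n$ has no kick in $[-n,0]$. The functions
\begin{equation}
\Lambda_{w_n}(0)^{-2}F_0(w_n+v',w_n+v)
\label{seq}
\end{equation}
are bounded by \eqref{Fbound}. By \eqref{slide} they are equi-Lipschitz in the kick times on compact sets, for given $|v|$ and $|v'|$. The Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence that converges locally uniformly. The limit satisfies (1). It satisfies (2) by dominated convergence in the integrated form of \eqref{slide}.

For (3), the computation leading to \eqref{V} shows that between kicks
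\[
|\partial_tF_t(w_n+v',w_n+v)|\le C|\im g_n(t)|\,2^{(|v|+|v'|)/2}\Lambda_{w_n}(t)^2 .
\]
Taking $v'=v$ and using Gr\"onwall's inequality, we find $\Lambda_{w_n}(t)^2\le\Lambda_{w_n}(0)^2\exp(C\int_t^0|\im g_n|)$. Since $\im g_n\to0$ locally uniformly, replacing $F_0$ in \eqref{seq} by $F_u$, where $u$ is the latest kick time, does not change the limit. For $F_u$, property (3) is exact. The limit is thus an $x$-system.

Taking $W_n=W_\infty$, empty $w_n$, and $g_n$ equal to $x$ on $[-n,0]$ and zero elsewhere, we obtain an $x$-system $F^x$ with $F^x(\emptyset,\emptyset)=1$ and $|F^x|\le1$.

\medskip\noindent\emph{Uniqueness.}
We claim that for small $x\ne0$, an $x$-system $F$ with $F(\emptyset,\emptyset)=0$ vanishes. Let $d_k$ be the supremum of $|F(v',v)|$ over $|v|+|v'|\le k$, so that $d_0=0$.

Fix $v,v'$ with $|v|+|v'|=k$, and let $u_0$ be their latest kick time, with $u_0=-\infty$ if $k=0$. For $u_0\le u\le0$, put $f_A(u)=F(v',v+(u,A))$. By (3), every value of $F$ with $k+1$ kicks has this form.

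In \eqref{slide} the contributions from $u'>u$ cancel by (3). With $B=[X,A]$, what remains is
\begin{multline*}
f_A'(u)=f_{\ii[H_D,A]}(u)+x^2\int_0^\infty ds\,\Bigl\{W_\infty(s)\,F\bigl(v',v+(u-s,X)+(u,B)\bigr)\\
-\overline{W_\infty(s)}\,F\bigl(v'+(u-s,X),v+(u,B)\bigr)\Bigr\}.
\end{multline*}
For $s<u-u_0$, move the kick $(u-s,X)$ forward to time $u$, using the matrix $X(u-s-u')$ when it is at time $u'$. This choice cancels the first term of \eqref{slide}, and the other term is bounded by $Cx^2d_{k+3}$. By (1) and (3), the two values of $F$ in the integrand therefore differ from $f_{BX(-s)}(u)$ and $f_{X(-s)B}(u)$ by at most $C\min(1,x^2s)\,d_{k+3}$. For $s\ge u-u_0$ the differences are at most $Cd_{k+3}$. Hence, for $A=X,Y,Z$,
\begin{equation}
|f_A'-f_{\mathcal LA}|\le Cx^2d_{k+3}\left(x^2\ln\frac1{|x|}+\frac1{1+u-u_0}\right),
\label{bloch}
\end{equation}
where
\[
\mathcal LA=\ii[H_D,A]+x^2\int_0^\infty\Bigl\{W_\infty(s)[X,A]X(-s)-\overline{W_\infty(s)}\,X(-s)[X,A]\Bigr\}ds .
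\]
Using $X(-s)=X\cos s-Y\sin s$, $[X,Y]=-2\ii Z$ and $[X,Z]=2\ii Y$, we find
\[
\mathcal LX=Y,\qquad\mathcal LY=-(1+x^2\gamma_1)X-x^2\Gamma Y,\qquad\mathcal LZ=-x^2\Gamma Z+x^2\gamma_2\mathbf 1 ,
\]
where $\gamma_1+\ii\gamma_2=4\int_0^\infty W_\infty(s)\sin s\,ds$ with $\gamma_1,\gamma_2$ real.

For small $x$, the vector $(f_X,f_Y,f_Z)$ thus obeys a linear system whose propagator over a time $s$ is bounded by $C\ee^{-x^2\Gamma s/2}$. The sources are the errors in \eqref{bloch} and $x^2\gamma_2f_{\mathbf 1}$, where $|f_{\mathbf 1}|\le d_k$. The initial values at $u_0$ are at most $d_k$, since two kicks merge there by (1) and (3). If $u_0=-\infty$, the initial term is absent because $F$ is bounded. Duhamel's formula now gives
\[
d_{k+1}\le C_1d_k+C_1x^2\ln(1/|x|)\,d_{k+3},
\]
with $C_1\ge1$ independent of $k$ and $x$.

Let $K=4C_1$ and $d=\sup_kK^{-k}d_k$, which is finite by (1). Since $d_0=0$,
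\[
d\le\bigl(\tfrac14+C_1K^2x^2\ln(1/|x|)\bigr)\,d .
\]
For a suitable $x_0$, it follows that $d=0$ whenever $0<|x|\le x_0$. By linearity, every $x$-system in this range equals $F(\emptyset,\emptyset)F^x$.

\medskip\noindent\emph{Conclusion of the proof.}
Define
\[
\mathsf v(x)=2x\im\int_0^\infty W_\infty(s)\,F^x\bigl((0,X),(-s,X)\bigr)\,ds .
\]
This is continuous at $0$ because $|F^x|\le1$. If $x_n\to x\ne0$, the compactness argument shows that every subsequence of $F^{x_n}$ has a further subsequence converging to a normalised $x$-system, which must be $F^x$. Hence $\mathsf v$ is continuous.

Suppose that the lemma fails for some $\delta$. Take counterexamples with $R=n$, and shift time so that $t=0$; the identities of Lemma \ref{lem:id} involve only time differences. Pass to a subsequence along which $x_n\to x$ and \eqref{seq} converges to an $x$-system $F$. Then $\|\Psi_{w_n}(0)\|^2/\Lambda_{w_n}(0)^2\to F(\emptyset,\emptyset)$. By \eqref{V} and uniqueness,
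\[
V_{w_n}(0)/\Lambda_{w_n}(0)^2\to\mathsf v(x)F(\emptyset,\emptyset).
\]
For $x=0$ this holds without uniqueness, since the limit is zero by \eqref{V}. As $\mathsf v(x_n)\to\mathsf v(x)$, we have a contradiction.
\end{proof}

\end{document}
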